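\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\sc Homaloidal definite sections of the generic symmetric matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the linear sections of the generic symmetric matrix that contain a positive definite matrix and have homaloidal determinant. Such a section is shown to have a rigid facial structure, and in particular well defined block sizes. If no even block size is repeated, the determinant is homaloidal exactly when the section admits a perfect elimination. A $5\times5$ example shows that the hypothesis cannot be dropped. We also determine all homaloidal degenerations obtained by cloning diagonal entries and setting off-diagonal entries to zero.
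\end{abstract}

\section*{Introduction}

Consider the generic symmetric matrix of order $m$,
$$
\mathcal S=\begin{pmatrix}
x_{1,1}&\cdots&x_{1,m}\\
\vdots&\ddots&\vdots\\
x_{1,m}&\cdots&x_{m,m}
\end{pmatrix}.
$$
Imposing linear conditions on its entries amounts to choosing a linear space $L$ of symmetric matrices. We call $L$ \emph{homaloidal} if the polar map of $f=\det|_L$ is birational. Cunha, Ramos and Simis \cite[Theorem 2.2]{CRS} proved that the \emph{cloning} $x_{m,m}=x_{m-1,m-1}$ gives a homaloidal space. This space is \emph{definite}: it is real and contains a positive definite matrix. So is every space obtained by cloning diagonal entries among themselves, cloning off-diagonal entries among themselves, and setting off-diagonal entries to zero. The problem addressed here is to find the homaloidal spaces among all definite ones.

In statistics a definite space is a linear concentration model, and it is homaloidal when its maximum likelihood degree is one \cite{SU,AGKMS2}. The answer is known for some families. The hyperplane $\tr(AK)=0$ has polar degree ${\rm rank}\,A-1$ \cite{AGKMS1}, which recovers the homaloidness of the above cloning. The space defined by the zero pattern of a graph is homaloidal if and only if the graph is chordal \cite{SU,ADMV}. For spanning tree polynomials, Cox, Misra and Semnani \cite{CMS} proved that chordality suffices and conjectured that it is necessary. Wei \cite{Wei} classified the irreducible complete hyperbolic polynomials with polynomial multiplicative Legendre transform; being homaloidal only asks this transform to be rational.

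There is also a general source of examples. Ishi \cite{Ishi} introduced recursively built spaces that cover both chordal graphs and homogeneous cones, and this was developed into the Block-Cholesky spaces of \cite{CGIK}. We use a basis-free form of that recursion, called \emph{perfect elimination}. It easily implies homaloidness. Our subject is the converse, for which we know of no earlier general result.

The contents are as follows.

Section~\ref{prelim} fixes the terminology. A \emph{flat} of $L$ is the range of a positive semidefinite matrix in $L$. The dimension jumps along a maximal chain of flats are its \emph{block sizes}.

Section~\ref{flats} applies to every homaloidal definite space. We prove that the range of each nonzero matrix in $L$ contains a nonzero flat, that minimal flats of a quotient lift without change of dimension, and that the block sizes do not depend on the chain.

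Section~\ref{elim} contains the classification. \emph{If no even number occurs twice among the block sizes, then $L$ is homaloidal if and only if it admits a perfect elimination.} No bound on the codimension and no sparsity pattern is assumed. More precisely, a homaloidal definite space admits a perfect elimination unless it has a subquotient of one specific kind, which we call a spin minor.

Section~\ref{appl} returns to cloning. We decide homaloidness for arbitrary diagonal clonings combined with arbitrary off-diagonal zeros. In the absence of zeros, the cloning of \cite{CRS} turns out to be the only homaloidal one. We then treat all spaces that contain the diagonal matrices, which covers arbitrary off-diagonal clonings, and deduce the conjecture of \cite{CMS}. Finally, we show that the classification without its hypothesis is false: it fails for $m=5$, the smallest possible order.

Two cases remain unclassified. For spaces with a spin minor we obtain only the necessary conditions of Section~\ref{flats}. Spaces that are not definite, such as those with zeros on the diagonal, are not considered.

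The main results are Theorem~\ref{structure}, Theorem~\ref{main}, Theorem~\ref{diag}, Theorem~\ref{offdiag} and Proposition~\ref{counter}.

\smallskip

We work over $\R$. A determinant obtained by cloning and inserting zeros has integer coefficients, so the results about it hold over any field of characteristic zero.

\section{Basic notions}\label{prelim}

Let $V$ be a real vector space of dimension $m$. Let $S(V)$ be the space of symmetric tensors, viewed as symmetric matrices $K\colon V^*\to V$, with range $\im K\subset V$. For a subspace $U\subset V$ there are an inclusion $S(U)\subset S(V)$ and a projection $S(V)\to S(V/U)$, written $K\mapsto K\bmod U$. We abbreviate positive definite and positive semidefinite to \emph{pd} and \emph{psd}. Throughout, $L\subset S(V)$ is definite and $f=\det|_L$.

A quadratic form $\Sigma$ on $V$ defines the functional $[\Sigma]\colon K\mapsto\tr(K\Sigma)$ on $L$. The functionals $[\Sigma]$ with $\Sigma$ pd form an open cone $C^*\subset L^*$. By conic duality, a functional is nonnegative on the psd matrices of $L$ if and only if it is $[\Sigma]$ with $\Sigma$ psd. It is positive on the nonzero psd matrices of $L$ if and only if it lies in $C^*$.

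The logarithmic gradient of $f$ is
$$\Phi(K)=[K^{-1}].$$
It is homogeneous of degree $-1$, so $L$ is homaloidal exactly when $\Phi\colon L_\C\dashrightarrow L^*_\C$ is birational. The solutions of $\Phi(K)=y$ are the critical points of $\log\det K-y(K)$. By strict concavity, each $y\in C^*$ has exactly one pd preimage, and $d\Phi$ is invertible there.

\begin{Lemma}\label{unique}
$L$ is homaloidal if and only if every invertible $K\in L_\C$ with $\Phi(K)\in C^*$ is real and pd. In that case the rational inverse $\Psi$ of $\Phi$ is regular on $C^*$.
\end{Lemma}

\begin{proof}
The condition suffices because $C^*$ is Zariski dense. Conversely, near $y\in C^*$ the map $\Psi$ agrees on a dense set with the holomorphic local inverse of $\Phi$ at the pd preimage of $y$. Hence $\Psi$ is regular at $y$. If $\Phi(K)=y$, then $\Psi\circ\Phi$ is regular at $K$, so $K=\Psi(y)$.
\end{proof}

A \emph{flat} is the range of a psd matrix in $L$. Sums of flats are flats. For a flat $U$, put $L_U=L\cap S(U)$ and let $L/U$ be the image of $L$ in $S(V/U)$. Both spaces are definite. A \emph{minor} of $L$ is a space $L_F/U$, where $U\subset F$ are flats.

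An \emph{atom} is a minimal nonzero flat. A definite space of dimension at least two contains a nonzero singular psd matrix, so a flat $U$ is an atom if and only if $\dim L_U=1$. A psd matrix spanning such an $L_U$ is a \emph{generator} of $U$. By subtracting maximal multiples of generators, one writes any psd matrix of $L$ as a sum of generators of atoms.

A \emph{flag} is a maximal chain of flats $0=U_0\subsetneq\dots\subsetneq U_\rho=V$. Its \emph{length} is $\rho$, and its \emph{block sizes} are the numbers $\dim U_i/U_{i-1}$.

\begin{Definition}
A subspace $Z\subset V$ of codimension $n\geq1$ is \emph{simplicial} if, for some decomposition $V=\R^n\oplus Z$,
\begin{equation}\label{simp}
L=\left\{\begin{pmatrix}aI_n&w^t\\ w&b\end{pmatrix}\ \Big|\ a\in\R,\ w\in W,\ b\in L\cap S(Z)\right\},
\end{equation}
where $W\subset\Hom(\R^n,Z)$ is a subspace such that $ww^t\in L\cap S(Z)$ for all $w\in W$. Then $Z$ is a flat and $\dim L/Z=1$. The space $L$ \emph{admits a perfect elimination} if $V=0$, or if there is a simplicial $Z$ such that $L_Z$ admits a perfect elimination.
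\end{Definition}

\begin{Remark}\label{criterion}
Let $\zeta\colon V\to\R^n$ be surjective, with $\zeta L\zeta^t=\R I_n$. Then $\ker\zeta$ is simplicial if and only if $K\zeta^t\zeta K\in L$ for all $K\in L$ with $\zeta K\zeta^t=I_n$. Necessity is immediate from (\ref{simp}). For sufficiency, choose the decomposition so that one of these matrices $K\zeta^t\zeta K$ is $P={\rm diag}(I_n,0)$, and record matrices by their blocks $(a,w,b)$. If $(0,w,b)\in L$, the condition applied to $P\pm(0,w,b)$ gives $(1,\pm w,ww^t)\in L$. Hence $(0,w,0)$ and $(0,0,ww^t)$ lie in $L$.
\end{Remark}

The following is the usual Cholesky computation (compare \cite{Ishi,CGIK}).

\begin{Proposition}\label{easy}
A space admitting a perfect elimination is homaloidal.
\end{Proposition}

\begin{proof}
In (\ref{simp}), use the birational coordinates $a$, $u=w/a\in W$ and $B=b-ww^t/a\in L_Z$. Then
$$\log\det K-y(K)=n\log a-a\,q(u)+\log\det B-y(B),\qquad q(u)=y\begin{pmatrix}I_n&u^t\\u&uu^t\end{pmatrix}.$$
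The quadratic part of $q$ is pd for $y\in C^*$, hence nondegenerate for general $y$. The critical equations are $dq(u)=0$, $a=n/q(u)$, and those of $L_Z$. By induction they have a single solution.
\end{proof}

\section{Flats of a homaloidal space}\label{flats}

\subsection{Degenerations and quotients}

Let $U$ be a flat. Choose a complement of $U$ and write the matrices of $L$ as
$\left(\begin{smallmatrix}A&w\\ w^t&D\end{smallmatrix}\right)$ with $A\in S(U)$. Let $W$ be the space of the blocks $w$ of those matrices with $D=0$. Scaling $U$ by $t\neq0$ gives spaces $L^{(t)}$ congruent to $L$. As $t\to0$ they converge in the Grassmannian to the definite space
$$L^{(0)}=\left\{\begin{pmatrix}A&w\\ w^t&D\end{pmatrix}\ \Big|\ A\in L_U,\ w\in W,\ D\in L/U\right\}.$$

The next lemma extends, for degree one, the monotonicity under induced subgraphs proved in \cite{ADMV}.

\begin{Lemma}\label{minors}
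If $L$ is homaloidal, so are $L^{(0)}$, $L_U$ and $L/U$.
\end{Lemma}

\begin{proof}
Suppose that $L^{(0)}$ is not homaloidal. For a general pd form $\Sigma$, the equation $[K^{-1}]=[\Sigma]$ on $L^{(0)}_\C$ then has a nondegenerate solution that is not real pd. By the implicit function theorem it persists in $L^{(t)}_\C$ for small $t$, against Lemma~\ref{unique}.

Next take invertible $K_1\in (L_U)_\C$ and $K_2\in(L/U)_\C$ whose gradients lie in the respective cones $C^*$. Then the gradient of $L^{(0)}$ at ${\rm diag}(K_1,K_2)$ lies in the cone $C^*$ of $L^{(0)}$. So $K_1$ and $K_2$ are real pd, and Lemma~\ref{unique} applies again.
\end{proof}

The proof of (ii) below uses the link between strict complementarity and analyticity of the central path, familiar in semidefinite programming (see \cite{Hal}).

\begin{Proposition}\label{ranges}
Let $L$ be homaloidal.
\begin{itemize}
\item[{\rm(i)}] The range of every nonzero matrix in $L$ contains an atom.
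\item[{\rm(ii)}] If $U$ is a flat, the flats of $L/U$ are the spaces $Z/U$ with $Z\supset U$ a flat of $L$, and $(L/U)_{Z/U}=L_Z/U$. In particular, a minor of a minor is a minor.
\end{itemize}
\end{Proposition}

\begin{proof}
Choose coordinates with $I\in L$.

(i) Let $B\in L$ be indefinite, the other case being trivial. For large $t$, the matrix $I+tB$ is invertible and not pd, so $\Phi(I+tB)\notin C^*$. As $t\to\infty$, its inverse tends to the orthogonal projector $P$ onto $\ker B$. Since $C^*$ is open, $[P]\notin C^*$. Hence $\tr(KP)=0$ for some nonzero psd $K\in L$, and this means $\im K\subset\im B$.

(ii) Flats of $L$ clearly map to flats of $L/U$. Conversely, let $b\in L/U$ be psd with range $Z/U$, and let $\Sigma_0$ be a psd form on $V$ with kernel $Z$. For $t>0$ put
$$y_t=[\Sigma_0+tI],\qquad K(t)=\Psi(y_t),\qquad \Sigma(t)=K(t)^{-1}.$$
These matrices are pd and rational in $t$. We have $\tr\Sigma(t)=y_t(I)$ and $t\tr K(t)\leq y_t(K(t))=m$. So $\Sigma(t)$ and $tK(t)$ are bounded near $t=0$, and therefore regular there:
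$$\Sigma(t)=\Sigma'+t\Sigma''+\cdots,\qquad tK(t)=K'+tK''+\cdots.$$
Here $K'\in L$ and $\Sigma'$ are psd, and $[\Sigma']=[\Sigma_0]$. From $tK(t)\Sigma(t)=tI$ we get $K'\Sigma'=0$ and $K'\Sigma''+K''\Sigma'=I$. Hence $\im K'=\ker\Sigma'$.

Now $\tr(K'\Sigma_0)=\tr(K'\Sigma')=0$, so $\im K'\subset Z$. On the other hand, $[\Sigma']=[\Sigma_0]$ vanishes on a psd matrix with range $U$, so $\Sigma'$ is a form on $V/U$. Evaluating on a preimage of $b$ gives $\tr(b\Sigma')=\tr(b\Sigma_0)=0$, so $Z\subset\ker\Sigma'$. Thus $Z=\im K'$ is a flat.

Finally, $(L/U)_{Z/U}$ is spanned by generators of atoms $F/U\subset Z/U$. Each of them spans the nonzero space $L_F/U$, which lies in $L_Z/U$.
\end{proof}

\subsection{Flags of length two}

Call a nonzero $B\in L$ \emph{rigid} if the only matrices of $L$ that vanish on $\ker B$ are the multiples of $B$. By Proposition~\ref{ranges}(i), a rigid matrix in a homaloidal space is semidefinite.

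\begin{Proposition}\label{two}
Let $L$ be homaloidal and let $U$ be an atom with $\dim L/U=1$. Put $\nu=\dim U$ and $\mu=m-\nu$.
\begin{itemize}
\item[{\rm(i)}] Every nonzero $w\in W$ has rank $\min(\mu,\nu)$.
\item[{\rm(ii)}] Every flat $F\neq0,V$ is an atom with $\dim L/F=1$ and $\{\dim F,m-\dim F\}=\{\mu,\nu\}$.
\item[{\rm(iii)}] Some atom is complementary to $U$.
\end{itemize}
\end{Proposition}

\begin{proof}
If $W=0$, then $\dim L=2$ and every nonzero singular matrix is rigid, hence semidefinite. Diagonalizing the pencil, we see that $L$ is spanned by two psd matrices with complementary ranges, and all assertions follow. So assume $W\neq0$, that is, $\dim L\geq3$. Put $\kappa=\min(\mu,\nu)$. In suitable bases,
$$L^{(0)}=\left\{\begin{pmatrix}aI_\nu&w\\ w^t&sI_\mu\end{pmatrix}\ \Big|\ a,s\in\R,\ w\in W\right\}.$$

(i) Apply Proposition~\ref{ranges}(i) to the matrix of $L^{(0)}$ with $a=s=0$. It gives a nonzero psd matrix of $L^{(0)}$ with range inside $\im w\oplus\im w^t$. One of its scalar blocks is nonzero, so $w$ or $w^t$ is surjective.

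(ii) We show that the psd cone of $L$ is a Lorentz cone.

\smallskip
{\sc Claim 1:} For small $t\ne 0$, there is an open subset of $L^{(t)}$ whose singular matrices form a nonempty real hypersurface and are all rigid of corank $\kappa$.

Let $\xi=(\xi_1,\xi_2)$ have both components nonzero. The matrices of $L^{(0)}$ that kill $\xi$ form a space of dimension at most one. Indeed, if $\nu\geq\mu$ and such a matrix has $a=0$, then $w\xi_2=0$. So $w=0$ by (i), and then $s=0$. The case $\mu\geq\nu$ is symmetric.

Fix $w\neq0$ and a nonzero singular value $\sigma$ of $w$. Let $B_0\in L^{(0)}$ be the matrix with this $w$ and $a=s=\sigma$. It is singular, and its nonzero kernel vectors have both components nonzero. So $B_0$ is rigid, hence psd, and $\sigma$ is the largest singular value. Thus the $\kappa$ nonzero singular values of $w$ coincide, and $B_0$ has corank $\kappa$.

For small $t$, every singular $B\in L^{(t)}$ near $B_0$ is rigid. Otherwise a limit would give a two-dimensional subspace of $L^{(0)}$ killing a unit vector of $\ker B_0$. Such a $B$ is therefore psd. Choose $I_t\in L^{(t)}$ tending to $I$. For any $B\in L^{(t)}$ near $B_0$, the polynomial $\det(B-\lambda I_t)$ has $\kappa$ small roots. Each of them makes $B-\lambda I_t$ psd, so they coincide. This proves the claim.

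\smallskip
{\sc Claim 2:} The psd cone of $L$ is a Lorentz cone, and its general boundary point has corank $\kappa$.

Choose coordinates with $I\in L$. By Claim 1, the rigid matrices of corank $\kappa$ are Zariski dense in some irreducible component $V(g)$ of the complex hypersurface $V(f)$. Among matrices of fixed corank, rigidity is a Zariski open condition. So $V(g)$ has a dense Zariski open subset $\Gamma$ whose real points are semidefinite of corank $\kappa$.

Since $f$ has only real roots on each real line $B+\R I$, so does $g$, and we may take $g$ real with $g(I)=1$. A general such line meets $V(g)$ in $\deg g$ distinct real points of $\Gamma$. But it contains only two singular semidefinite matrices, so $\deg g\leq2$. By continuity of the roots, every real zero of $g$ is semidefinite.

A two-dimensional linear space cannot consist of semidefinite matrices, so the real zero set of $g$ contains none. As $\dim L\geq3$, the form $g$ is not linear. Hence $g=\lambda^2-q$, where $\lambda$ is the coordinate along $I$ and $q\neq0$ is a psd form on a complement of $I$. A nonzero vector in the kernel of $q$ would lie in a plane of zeros of $g$, so $q$ is pd. The boundary of the cone $\lambda\geq\sqrt q$ consists of singular psd matrices, so this is the psd cone of $L$. The claim follows.

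\smallskip
The nonzero proper faces of a Lorentz cone are rays. So every flat $F\neq0,V$ is an atom and a maximal proper flat. By Proposition~\ref{ranges}(ii), $\dim L/F=1$. Applying Claim 2 with $F$ in place of $U$ gives $\min(\dim F,m-\dim F)=\kappa$.

(iii) An atom other than $U$ maps onto $V/U$, so it suffices to find one of dimension $\mu$. If $\mu\geq\nu$, a general boundary point provides it.

Let $\mu<\nu$, and suppose that all atoms have dimension $\nu$. On a general line $B+\R I$, the two singular semidefinite matrices account for only $2\mu<m$ roots of $f$. So $L$ contains an indefinite singular matrix $B$. Its range contains an atom $F$. Then $B\bmod F$ is a singular element of the one-dimensional space $L/F$, so it is zero. Write $B=\left(\begin{smallmatrix}A&w\\ w^t&0\end{smallmatrix}\right)$ with respect to $F$. A nonzero vector of $\ker B$ annihilates $F$, so it has the form $(0,\xi_2)$ with $w\xi_2=0$. By (i), applied to $F$, we get $w=0$. Hence $B\in L_F$ is semidefinite, a contradiction.
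\end{proof}

\subsection{The structure of the flats}

\begin{Theorem}\label{structure}
Let $L$ be a homaloidal definite space.
\begin{itemize}
\item[{\rm(i)}] For every flat $U$, each atom of $L/U$ is the isomorphic image of an atom of $L$.
\item[{\rm(ii)}] All flags have the same block sizes, up to order.
\item[{\rm(iii)}] The block sizes of $L$ are those of $L_U$ together with those of $L/U$. A number is a block size if and only if it is the dimension of an atom.
\end{itemize}
\end{Theorem}

\begin{proof}
We induct on $m$, using Lemma~\ref{minors} and Proposition~\ref{ranges}(ii) freely.

(i) Let $F/U$ be the atom. Replacing $L$ by $L_F$, we may assume that $\dim L/U=1$, and we need an atom complementary to $U$. This is trivial if $U=0$, and it is Proposition~\ref{two}(iii) if $U$ is an atom. Otherwise choose an atom $U_1\subsetneq U$. By induction, $L/U_1$ has an atom $F_1/U_1$ complementary to $U/U_1$. As $F_1\neq V$, induction applied to $L_{F_1}$ gives an atom complementary to $U_1$ in $F_1$. It is complementary to $U$ in $V$.

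(ii) If some flag has length at most two, this is trivial or follows from Proposition~\ref{two}(ii). So assume that all flags have length at least three. By induction, the flags starting with a given atom $e$ have the same multiset $\beta(e)$ of block sizes. If $e+e'\neq V$, then $\beta(e)=\beta(e')$, by induction applied to $L_{e+e'}$ and $L/(e+e')$.

A flag starting with $e$ has a block size at most $m/3$. By (i), it is the dimension of an atom $e_1$, where we take $e_1=e$ if it is the first block size. Since there are at least three blocks, $e+e_1\neq V$. Choose $e_1'$ in the same way for $e'$. Then $e_1+e_1'\neq V$, and so $\beta(e)=\beta(e_1)=\beta(e_1')=\beta(e')$.

(iii) Every flat lies in a flag, so this follows from (i) and (ii).
\end{proof}

\section{Perfect elimination}\label{elim}

A \emph{spin minor} is a minor of dimension at least four that has a flag with block sizes $(n,n)$ for some $n$. The basic example is the space of complex Hermitian $2\times2$ matrices acting on $\R^4$.

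\subsection{Two auxiliary results}

\begin{Lemma}\label{gauge}
Suppose that $L$ admits a perfect elimination, has no spin minor, and has all block sizes equal to $n$. Then there is an isomorphism $V\simeq E\otimes\R^n$ under which $L=M\otimes I_n$, with $M\subset S(E)$ definite.
\end{Lemma}

\begin{proof}
Write $L$ as in (\ref{simp}). By induction, $Z=E'\otimes\R^n$ and $L_Z=M'\otimes I_n$. For $0\neq w\in W$, the matrix $ww^t\in L_Z$ is psd of rank at most $n$, so it equals $vv^t\otimes I_n$ for some $v\in E'$. Hence $w=v\otimes\gamma$ with $\gamma$ orthogonal.

Thus $W$ is a linear space of decomposable tensors in $E'\otimes\End(\R^n)$. It therefore lies in $E'\otimes\gamma$ for a fixed $\gamma$, or in $v\otimes\End(\R^n)$ for a fixed $v$. In the second case, if $W\neq 0$, then $F=\R^n\oplus(v\otimes\R^n)$ is a flat, and $L_F$ has block sizes $(n,n)$ and dimension $2+\dim W$. So $\dim W=1$. In all cases $W\subset E'\otimes\gamma$ with $\gamma$ orthogonal. An orthogonal change of basis in the first summand $\R^n$ makes $\gamma=I_n$.
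\end{proof}

For $M\subset S(E)$, put $X(M)=\{x\in E\mid xx^t\in M\}$. The next lemma is a form of Dirac's theorem on simplicial vertices \cite{Dirac}. It is close to the results on cones generated in rank one and on small subspace arrangements in \cite{Hil,BSV,EGHP}. We give a direct proof.

\begin{Lemma}\label{dirac}
Let $M\subset S(E)$ be definite. Assume that $X=X(M)$ is a finite union of linear subspaces, and that every psd matrix in $M$ is a sum of matrices $xx^t$ with $x\in X$. Let $H\subset X$ be a linear subspace other than $E$. Then there is a nonzero $z\in E^*$ vanishing on $H$ such that $\Theta z\in X$ for all $\Theta\in M$ with $z^t\Theta z\neq0$.
\end{Lemma}

\begin{proof}
We induct on $\dim E$. Let $T_1,\dots,T_k$ be the maximal linear subspaces of $X$, with $H\subset T_1$. If $T_1=E$, there is nothing to prove. Otherwise choose a nonzero $e\in T_1$ outside $T_2,\dots,T_k$. Bars will denote images modulo $\R e$.

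\smallskip
{\sc Claim 1:} If $ew^t+we^t\in M$, then $w\in T_1$.

Suppose not. Choose $\varphi,\psi\in E^*$ with $\varphi(e)=\psi(w)=1$ and $\psi(T_1)=0$. Let $\Sigma$ be a psd form with kernel $\R e$, and put $\Sigma_\epsilon=\Sigma+\epsilon(\varphi\psi^t+\psi\varphi^t)$. For small $\epsilon>0$, this form equals $\Sigma$ on $T_1$ and is pd on the other $T_j$. So $[\Sigma_\epsilon]$ is nonnegative on the psd matrices of $M$, and equals $[\Sigma']$ with $\Sigma'$ psd. Evaluating at $ee^t$ gives $\Sigma'e=0$. Evaluating at $ew^t+we^t$ then gives $0=2\epsilon$, which is absurd.

\smallskip
{\sc Claim 2:} $\bar M$ satisfies the hypotheses, and $X(\bar M)=\bar X$.

The sum $\mathcal K$ of the psd cones of the spaces $S(\bar T_j)$ is closed, being a finite sum of closed subcones of the psd cone. A functional on $\bar M$ that is nonnegative on $\mathcal K$ pulls back to a functional $[\Sigma']$ on $M$, with $\Sigma'$ psd and $\Sigma'e=0$. So it is nonnegative on all psd matrices of $\bar M$. Hence $\mathcal K$ is the psd cone of $\bar M$. A rank one matrix of $\mathcal K$ lies in some $S(\bar T_j)$, and the claim follows.

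\smallskip
By induction, the lemma holds for $\bar M$ and $\bar T_1$, with a functional $z$ vanishing on $T_1$. Let $N\subset\bar M$ be the space of matrices that kill $z$. For pd $\bar\Theta\in\bar M$, the matrix $\bar\Theta-(\bar\Theta z)(\bar\Theta z)^t/(z^t\bar\Theta z)$ lies in $N$ and is pd on $\ker z$. So $N$ is spanned by its psd elements, and hence by matrices $\bar x\bar x^t$ with $x\in X$ and $z(x)=0$. By Claim 1, the kernel of $M\to\bar M$ also kills $z$. Therefore every matrix of $M$ with image in $N$ kills $z$.

Now let $z^t\Theta z=1$, and choose $x\in X$ with $\bar x=\bar\Theta z$. The image of $\Theta-xx^t$ lies in $N$, so $\Theta z=x\in X$.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{main}
Let $L$ be a definite space.
\begin{itemize}
\item[{\rm(i)}] If $L$ has no spin minor, then $L$ is homaloidal if and only if it admits a perfect elimination.
\item[{\rm(ii)}] The same equivalence holds if no even number occurs twice among the block sizes of some flag.
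\end{itemize}
\end{Theorem}

\begin{proof}
By Proposition~\ref{easy}, we may assume that $L$ is homaloidal.

(i) We induct on $m$. By Lemma~\ref{minors}, it suffices to find a simplicial subspace. If $\dim L=1$, the zero subspace is simplicial, so let $\dim L\geq2$. The plan is to replace $L$ by a space to which Lemma~\ref{dirac} applies.

Let $n$ be the largest block size. If all block sizes equal $n$, let $U$ be any atom. Otherwise let $U$ be maximal among the flats for which all block sizes of $L_U$ are less than $n$. In both cases $U\neq0,V$, and by Theorem~\ref{structure} all block sizes of $L/U$ equal $n$. So every nonzero psd matrix in a quotient of $L/U$ by a flat has rank at least $n$. In particular, every atom of dimension less than $n$ lies in $U$.

\smallskip
{\sc Claim 1:} If $K\in L+S(U)$ is psd and $\im K\cap U=0$, then $K\in L$.

We first show that a flat $F$ containing no atom of $L_U$ meets $U$ trivially. If all block sizes equal $n$, then $(U+F)/F$ is a nonzero flat of $L/F$, so it has dimension at least $n=\dim U$. In the other case, $F$ contains no atom of dimension less than $n$, so all block sizes of $L_F$ equal $n$. Then the block sizes of $L_U$ all occur among those of $L_{U+F}/F$, and again $\dim(U+F)/F\geq\dim U$. Thus $F\cap U=0$.

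Since $L_U$ is definite, $K+A\in L$ for some psd $A\in S(U)$. Subtracting from $K+A$ maximal multiples of generators of atoms of $L_U$, we obtain $K+A=K'+A'$. Here $A'\in L_U$ and $K'\in L$ are psd, and $\im K'$ contains no atom of $L_U$, so $\im K'\cap U=0$. A psd matrix has only one decomposition into a psd element of $S(U)$ and a psd matrix whose range meets $U$ trivially, the former being its generalized Schur complement. So $K=K'\in L$, as claimed.

\smallskip
By induction and Lemma~\ref{gauge}, we can write $V=U\oplus(E_0\otimes\R^n)$ with $L/U=M_0\otimes I_n$. Put
$$H=\Hom(\R^n,U),\qquad E=H\oplus E_0.$$
For $x=(h,v)\in E$, define $\tau_x\colon\R^n\to V$ by $\tau_x(\xi)=h(\xi)+v\otimes\xi$. Let $\theta\colon S(E)\to S(V)$ be the linear map with $\theta(xx^t)=\tau_x\tau_x^t$. It maps $S(H)$ into $S(U)$. It also identifies $S(E)/S(H)$ with the space of those $K\in S(V)/S(U)$ for which $K\bmod U\in S(E_0)\otimes I_n$. Set
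$$M=\theta^{-1}(L+S(U)),\qquad X=X(M).$$
The space $M$ contains $S(H)$ and projects onto $M_0$. So $M$ is definite and $H\subset X$.

If $x\in X\setminus H$, then $\tau_x\tau_x^t\in L$ by Claim 1, and its range is an atom. Conversely, let $K$ generate an atom not contained in $U$. It has rank at most $n$, while $K\bmod U$ has rank at least $n$. So $K\bmod U=vv^t\otimes I_n$, and $\im K$ is a graph over $v\otimes\R^n$. Thus $K=\tau_x\tau_x^t$ with $x\in X\setminus H$.

\smallskip
{\sc Claim 2:} Every psd $\Theta\in M$ is a sum of matrices $xx^t$ with $x\in X$.

Subtracting a psd element of $S(H)$, we may assume that $\im\Theta\cap H=0$. Write $\Theta=\sum x_jx_j^t$ with the $x_j$ independent modulo $H$. Then $\theta(\Theta)$ is psd with range $F=\bigoplus\im\tau_{x_j}$, and $F\cap U=0$. By Claim 1, $\theta(\Theta)\in L$. So it is a sum of generators $\tau_x\tau_x^t$ with $x\in X\setminus H$ and $\im\tau_x\subset F$.

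Each such $x$ differs from a combination of the $x_j$ by some $h\in H$. Since $\im h\subset F\cap U=0$, we have $x\in\im\Theta$. Hence $\Theta-\sum xx^t$ lies in $S(\im\Theta)$. It is killed by $\theta$, so it also lies in $S(H)$, and therefore it is zero.

\smallskip
{\sc Claim 3:} $X$ is a finite union of linear subspaces.

Let $x\in X\setminus H$ be a point near which $X$ is a smooth manifold, and let $w$ be tangent to $X$ at $x$. We show that $w\in X$. Take a smooth curve $x(s)$ in $X\setminus H$ through $x$ with velocity $w$. Differentiating $x(s)x(s)^t\in M$ gives $xw^t+wx^t\in M$. As $xx^t\in M$, it suffices to prove that $w+cx\in X$ for some $c\in\R$. This is clear if $w\in H+\R x$, so assume otherwise.

Let $e=\im\tau_x$. Differentiating $\tau_{x(s)}\tau_{x(s)}^t\in L$ twice shows that
$$b=\tau_w\tau_w^t\bmod e$$
lies in $L/e$. It is psd of rank $n$, and still has rank $n$ modulo $U+e$. Write $b$ as a sum of generators of atoms of $L/e$. One of them is nonzero modulo $U+e$, so it has rank at least $n$. Hence $\im b$ is an atom. By Theorem~\ref{structure}(i), $b=\tau_{x'}\tau_{x'}^t\bmod e$ for some $x'\in X\setminus H$.

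Reducing modulo $U+e$ and changing the sign of $x'$ if necessary, we find $x'=w+cx+h$ with $h\in H$. Modulo $e$, the range of $h$ lies in $\im b$, which meets $(U+e)/e$ trivially. So $\im h\subset e\cap U=0$, and $w+cx=x'\in X$.

Thus the tangent space $T_x$ is contained in $X$. It contains $x$, because $X$ is a cone, and so $X$ coincides with $T_x$ near $x$. Stratify the semialgebraic set $X\setminus H$ into finitely many connected smooth strata. Those that are open in $X\setminus H$ have dense union, and $T_x$ is constant on each of them. The claim follows.

\smallskip
Lemma~\ref{dirac} now provides a nonzero $z\in E^*$ vanishing on $H$. Let $\zeta\colon V\to\R^n$ be zero on $U$ and equal to $z\otimes I_n$ on $E_0\otimes\R^n$, so that $\zeta\tau_x=z(x)I_n$. Given $K\in L$, choose $\Theta\in M$ with $K-\theta(\Theta)\in S(U)$. Then
$$K\zeta^t=\tau_{\Theta z},\qquad \zeta K\zeta^t=(z^t\Theta z)I_n.$$
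If $z^t\Theta z=1$, then $x=\Theta z\in X\setminus H$, and so $K\zeta^t\zeta K=\tau_x\tau_x^t\in L$. By Remark~\ref{criterion}, $\ker\zeta$ is simplicial.

(ii) Suppose that $L$ has a spin minor with block sizes $(n,n)$. By Theorem~\ref{structure}, $n$ occurs twice among the block sizes of every flag of $L$. By Proposition~\ref{two}(i), there is a space of real $n\times n$ matrices, of dimension at least two, whose nonzero elements are invertible. This forces $n$ to be even, contrary to the hypothesis. So (i) applies.
\end{proof}

\begin{Remark}\label{small}
The construction of the simplicial subspace uses the absence of spin minors only in $L/U$, and the induction uses it only in $L_Z$. A spin minor of a homaloidal space has order at least four. Hence, for $m\leq4$, every homaloidal definite space admits a perfect elimination.
\end{Remark}

\section{Cloning and sparsing}\label{appl}

\subsection{Cloning along the main diagonal}

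Let $G$ be a graph on $\{1,\dots,m\}$ and let $\mathcal P$ be a partition of its vertices. Let $\mathcal S(G,\mathcal P)$ be obtained from $\mathcal S$ by setting $x_{i,j}=0$ for distinct nonadjacent $i,j$, and $x_{i,i}=x_{j,j}$ for $i,j$ in the same part. Call a vertex \emph{cloned} if its part has at least two elements.

\begin{Theorem}\label{diag}
The determinant of $\mathcal S(G,\mathcal P)$ is homaloidal if and only if the following three conditions hold.
\begin{itemize}
\item[{\rm(a)}] $G$ is chordal.
\item[{\rm(b)}] The neighbors of each cloned vertex are pairwise adjacent.
\item[{\rm(c)}] Any two adjacent cloned vertices form a part of $\mathcal P$.
\end{itemize}
In particular, if $G$ is complete and some vertex is cloned, the determinant is homaloidal exactly when the cloning identifies a single pair of diagonal entries.
\end{Theorem}

\begin{proof}
Let $L$ be the corresponding space and $e_1,\dots,e_m$ the standard basis. Suppose that $L$ is homaloidal.

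(b) Let $i$ be a cloned vertex with at least one neighbor, and let $s$ be the sum of the $e_j$ over its neighbors. Apply Proposition~\ref{ranges}(i) to $e_is^t+se_i^t$. It gives a nonzero psd matrix
$$K=\alpha e_ie_i^t+\beta(e_is^t+se_i^t)+\gamma ss^t\in L.$$
If $\gamma=0$, then $\beta=0$ and $e_ie_i^t\in L$, which is impossible since $i$ is cloned. So $K_{j,k}=\gamma\neq0$ for all neighbors $j,k$ of $i$.

(c) Let $i,k$ be cloned and adjacent. Applied to $e_ie_k^t+e_ke_i^t$, the same proposition gives a nonzero psd matrix of $L$ supported on $\{i,k\}$. One of its diagonal entries is nonzero, and the part of that vertex must be $\{i,k\}$.

(a) The vertices that are not cloned span a flat. By Lemma~\ref{minors}, the space of the graph they induce is homaloidal. The space of a graph is homaloidal only if the graph is chordal \cite{SU,ADMV}. By (b), no cloned vertex lies on a chordless cycle of length at least four. So $G$ is chordal.

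Conversely, assume (a), (b) and (c). We eliminate the parts with at least two elements one at a time. Suppose that such a part contains no edge. Then the neighbors of each of its vertices form a clique of vertices that are not cloned. So $L$ has the form (\ref{simp}), with $Z$ spanned by the remaining vertices, because $ww^t$ is a sum of matrices supported on these cliques.

Otherwise the part is an edge $\{i,k\}$. By (b) and (c), $i$ and $k$ have the same further neighbors, and these form a clique of vertices that are not cloned. In the basis $e_i\pm e_k$, the pair becomes two nonadjacent vertices with independent diagonal entries, each joined to this clique. They can be eliminated in turn.

What remains is the space of a chordal graph, whose simplicial vertices \cite{Dirac} complete a perfect elimination. Proposition~\ref{easy} concludes the proof.
\end{proof}

\subsection{Cloning off the main diagonal}

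Following \cite{EGHP}, call subspaces $T_1,\dots,T_k$ of $V$ \emph{linearly joined} if, for each $j>1$, the intersection $T_j\cap(T_1+\dots+T_{j-1})$ lies in some $T_i$ with $i<j$. The next theorem applies to every section defined by linear conditions on the off-diagonal entries of $\mathcal S$.

\begin{Theorem}\label{offdiag}
Suppose that $L$ contains all diagonal matrices. Then $L$ is homaloidal if and only if $L=S(T_1)+\dots+S(T_k)$ for linearly joined subspaces $T_1,\dots,T_k$.
\end{Theorem}

\begin{proof}
The coordinate flag has all block sizes equal to one. So, by Theorem~\ref{main}, a homaloidal $L$ admits a perfect elimination, with $n=1$ at every step. In (\ref{simp}) put $T=\R\oplus W$. Then $L=L_Z+S(T)$ and $X(L)=X(L_Z)\cup T$. By induction, $L_Z$ has the required form, with $X(L_Z)=T_1\cup\dots\cup T_{k-1}$. The subspace $T\cap Z=W$ lies in this union, hence in one of its members. Take $T_k=T$.

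Conversely, we show by induction on $m+k$ that any definite space of the stated form admits a perfect elimination. If $k>1$ and $T_k\subset T_1+\dots+T_{k-1}$, then $T_k$ lies in an earlier $T_i$ and can be omitted. Otherwise choose $z\in V^*$ vanishing on $T_1,\dots,T_{k-1}$ but not on $T_k$. Then $Lz\subset T_k$, so $Z=\ker z$ is simplicial by Remark~\ref{criterion}. The space $L_Z$ is given by the linearly joined sequence $T_1,\dots,T_{k-1},T_k\cap Z$.
\end{proof}

The following statement is \cite[Conjecture 2.17]{CMS}; see \cite{ACGR} for later work on the degrees of these models.

\begin{Corollary}
The spanning tree polynomial of a connected graph is homaloidal if and only if the graph is chordal.
\end{Corollary}

\begin{proof}
It is proved in \cite{CMS} that the polynomial is homaloidal for chordal graphs, and is not for cycles of length at least four. Up to a scalar, it is the determinant of the space $L$ spanned by the matrices $(e_i-e_j)(e_i-e_j)^t$ of the edges, where $V$ is the hyperplane of vectors with coordinate sum zero. The vectors $e_i-e_j$ along an induced cycle span a flat $U$, and $L_U$ is the space of that cycle. Now apply Lemma~\ref{minors}.
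\end{proof}

\subsection{A homaloidal space without perfect elimination}

\begin{Proposition}\label{counter}
The space $L$ of the matrices
$$
\begin{pmatrix}
u&r_1&r_2&0&0\\
r_1&x_1&p&0&-q\\
r_2&p&x_2&q&0\\
0&0&q&x_1&p\\
0&-q&0&p&x_2
\end{pmatrix}
$$
is definite and homaloidal, with block sizes $(1,2,2)$, and has no simplicial subspace.
\end{Proposition}

\begin{proof}
Identify $V$ with $\R\oplus\C^2$. A matrix of $L$ is given by $u\in\R$, a vector $r\in\R^2\subset\C^2$, and a Hermitian $2\times2$ matrix $B$ of determinant $N=x_1x_2-p^2-q^2$. The space contains the identity and has the flag $0\subset\R\subset\R\oplus\C\subset V$.

Put $t=u-r^*B^{-1}r$, so that $f=tN^2$. In the birational coordinates $(t,r,B)$,
$$\log f-y=\log t-y_ut+h(r,B),$$
where $y_u$ is the coefficient of $u$ in $y$, and $h$ does not involve $t$. Let $L'$ be the space of the Hermitian $3\times3$ matrices with the same entries $(u,r,B)$, acting on $\C^3=\R^6$. Its determinant is $t^2N^2$, so the corresponding function is $2\log t-y_ut+h(r,B)$, with the same $h$. The space $L'$ admits a perfect elimination in the order of the three complex coordinates, since $rr^*$ is Hermitian. So $h$ has a single critical point for general $y$, and $L$ is homaloidal.

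Suppose that $Z$ is simplicial. By Theorem~\ref{structure}, its codimension is one or two. The only psd matrices of rank one in $L$ are those with $r=0$ and $B=0$, since $B$ has even real rank.

If $Z=\ker z$ is a hyperplane, then $Kz$ spans the range of a rank one matrix of $L$ for general $K\in L$. Hence $Lz\subset\R\oplus0$. Writing $z=(z_0,z')$, this says that $z_0r+Bz'=0$ for all $r$ and $B$. So $z=0$, a contradiction.

If $Z$ has codimension two, then the rank one matrices vanish in $L/Z$, so $Z\supset\R\oplus0$. The image of $Z$ in $\C^2$ is a flat of the Hermitian matrices, hence a complex line. So $Z$ is the kernel of $\zeta(c,\xi)=z^*\xi$ for some nonzero $z\in\C^2$. When $z^*Bz=1$, the matrix $K\zeta^t\zeta K$ has off-diagonal column $(z^*r)Bz$. By Remark~\ref{criterion}, this vector is real. Fix $r$ with $z^*r\neq0$. As $B$ varies, $Bz$ runs through the complex affine line $z^*\xi=1$, and no nonzero multiple of that line lies in $\R^2$. This is again a contradiction.
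\end{proof}

\begin{Remark}
Thus the hypothesis of Theorem~\ref{main} cannot be removed, and by Remark~\ref{small} there is no smaller example. We do not know whether the necessary conditions in Proposition~\ref{ranges} and Theorem~\ref{structure}, imposed on all minors, are sufficient for spaces with a spin minor.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ACGR} C. Am\'endola, J. I. Coons, A. Grosdos and F. R\"ottger, Algebraic statistics of H\"usler--Reiss graphical models in multivariate extremes, arXiv:2603.02191.

\bibitem{ADMV} C. Am\'endola, R. A. Dinu, M. Micha{\l}ek and M. Vodi\v{c}ka, On the maximum likelihood degree for Gaussian graphical models, arXiv:2410.07007.

\bibitem{AGKMS1} C. Am\'endola, L. Gustafsson, K. Kohn, O. Marigliano and A. Seigal, The maximum likelihood degree of linear spaces of symmetric matrices, arXiv:2012.00198.

\bibitem{AGKMS2} C. Am\'endola, L. Gustafsson, K. Kohn, O. Marigliano and A. Seigal, Differential equations for Gaussian statistical models with rational maximum likelihood estimator, arXiv:2304.12054.

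\bibitem{BSV} G. Blekherman, R. Sinn and M. Velasco, Do sums of squares dream of free resolutions?, arXiv:1607.03551.

\bibitem{CGIK} A. Chojecki, P. Graczyk, H. Ishi and B. Ko{\l}odziejek, A new class of colored Gaussian graphical models with explicit normalizing constants, arXiv:2601.16945.

\bibitem{CMS} S. Cox, P. Misra and P. Semnani, Homaloidal polynomials and Gaussian models of maximum likelihood degree one, arXiv:2402.06090.

\bibitem{CRS} R. Cunha, Z. Ramos and A. Simis, Symmetry preserving degenerations of the generic symmetric matrix, arXiv:1802.08067.

\bibitem{Dirac} G. A. Dirac, On rigid circuit graphs, Abh. Math. Sem. Univ. Hamburg {\bf 25} (1961), 71--76.

\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, Small schemes and varieties of minimal degree, arXiv:math/0404517.

\bibitem{Hal} M. Halick\'a, Analyticity of the central path at the boundary point in semidefinite programming, European J. Oper. Res. {\bf 143} (2002), 311--324.

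\bibitem{Hil} R. Hildebrand, Spectrahedral cones generated by rank 1 matrices, arXiv:1409.4781.

\bibitem{Ishi} H. Ishi, Explicit formula of Koszul--Vinberg characteristic functions for a wide class of regular convex cones, Entropy {\bf 18} (2016), 383.

\bibitem{SU} B. Sturmfels and C. Uhler, Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry, arXiv:0906.3529.

\bibitem{Wei} D. Wei, Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity, arXiv:2609.31592.

\end{thebibliography}

\end{document}
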